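\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[a4paper,width=16cm,height=24cm]{geometry}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\O{\mathcal O}
\def\x{\mathbf x}
\def\y{\mathbf y}
\def\z{\mathbf z}
\def\s{\mathbf s}
\def\u{\mathbf u}
\def\vv{\mathbf v}
\def\h{\mathbf h}
\def\kk{\mathbf k}
\def\cc{\mathbf c}
\def\p{\mathbf p}
\def\D{\mathbf D}
\def\FF{\mathbf F}
\def\GG{\mathbf G}
\def\1{\mathbf 1}
\def\bxi{\boldsymbol\xi}
\def\eeta{\boldsymbol\eta}
\def\bphi{\boldsymbol\phi}
\def\bpsi{\boldsymbol\psi}
\def\fa{\mathfrak a}
\def\eps{\varepsilon}
\def\wt{\widetilde}
\def\wh{\widehat}
\def\le{\leqslant}
\def\ge{\geqslant}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{corollary}[theorem]{Corollary}
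\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Homogenization of the Neumann problem by comparison of energies]
{Homogenization of the Neumann problem for~higher-order elliptic equations:\\
a proof by comparison of energies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A_{N,\eps}$ be the selfadjoint operator $b(\D)^*g(\x/\eps)b(\D)$ of order $2p$ with the Neumann
conditions in a bounded domain $\O\subset\R^d$ of class $C^{2p}$, the matrix $g$ being periodic,
bounded, and positive definite. Suslina approximated the resolvent $(A_{N,\eps}-\zeta I)^{-1}$ in the
$(L_2\to L_2)$- and $(L_2\to H^p)$-norms, with errors controlled in both $\eps$ and $\zeta$.
We give a short self-contained proof of these estimates. It rests on two elementary properties of
the Steklov average and on one identity for the energy. It uses no homogenization theorem in $\R^d$,
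no boundary layer problem, no flux correctors, and no dual problem.
\end{abstract}
\maketitle

\section*{Introduction}
\setcounter{section}{0}
\setcounter{equation}{0}

The subject of this paper is the rate of convergence of resolvents in periodic homogenization.
For the general theory we refer to the books \cite{BeLPa} and \cite{ZhKO}.

\subsection{Operator error estimates in $\R^d$}
Consider an operator of order $2p$ of the form
\begin{equation}\label{0.1}
b(\D)^*g(\x/\eps)b(\D),\qquad b(\D)=\sum_{|\alpha|=p}b_\alpha\D^\alpha,\qquad \eps>0,
\end{equation}
where $g$ is periodic. For $p=1$, Birman and Suslina \cite{BSu} proved that its resolvent in
$L_2(\R^d)$ differs by $O(\eps)$ in the operator norm from the resolvent of an effective operator
$b(\D)^*g^0b(\D)$ with constant coefficients. Their tools were the Floquet--Bloch decomposition and
analytic perturbation theory. Zhikov and Pastukhova \cite{ZhPas} reached estimates of this type through
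shifts and the Steklov smoothing. The first method was carried over to $p\ge2$ by Veniaminov \cite{V}
and by Kukushkin and Suslina \cite{KuSu}, the second by Pastukhova \cite{Pas}.

\subsection{Operator error estimates in a bounded domain}
In a bounded domain, the boundary lowers the accuracy of the first-order approximation in the energy
norm to $O(\eps^{1/2})$, but the $L_2$-error is still $O(\eps)$. For $p=1$, the latter fact is due to Griso
\cite{Gr} for scalar equations, and to Kenig, Lin, and Shen \cite{KeLiS} and Suslina \cite{Su13} for
systems. For $p\ge 2$, Suslina treated the Dirichlet problem in \cite{SuD} and the Neumann problem in
\cite{SuN}, keeping track of the spectral parameter. The proof in \cite{SuN} starts from the theorems in
$\R^d$ of \cite{KuSu,SuD} and introduces a boundary layer term. This term is estimated in $H^p$ by means
of skew-symmetric potentials (flux correctors), and then in $L_2$ by duality.

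The simplest related proofs known to us bypass the problem in $\R^d$. Shen and Zhuge \cite{ShZh} did
this for second order systems. Their scheme was adapted to higher order by Niu, Shen, and Xu \cite{NSX}
(the Dirichlet problem) and by Niu and Xu \cite{NX} (parabolic problems, including the Neumann problem).
In this scheme one constructs flux correctors, proves a residual estimate in which the test function is
measured separately in a boundary strip, and applies this estimate to each term in the expansion of the
solution of a dual problem. Senik \cite{Se1,Se2} treats locally periodic second order operators through an
identity of resolvent type. There, too, the sharp rate is obtained with the help of the adjoint problem.

\subsection{Main results}
Let $A_{N,\eps}$ be the operator \eqref{0.1} with the Neumann conditions in a bounded domain $\O$ of
class $C^{2p}$, and let $A_N^0$ be the effective operator. We give a new proof of the main result of
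\cite{SuN} (Theorems 4.1 and 4.2 there): for $\zeta=|\zeta|e^{i\varphi}\in\C\setminus\R_+$, $|\zeta|\ge1$,
\begin{gather}
\label{0.2}
\|(A_{N,\eps}-\zeta I)^{-1}-(A_N^0-\zeta I)^{-1}\|_{L_2(\O)\to L_2(\O)}\le C(\varphi)\,\eps|\zeta|^{-1+1/2p},\\
\label{0.3}
\begin{split}
&\|(A_{N,\eps}-\zeta I)^{-1}-(A_N^0-\zeta I)^{-1}-\eps^pK_N(\zeta;\eps)\|_{L_2(\O)\to H^p(\O)}\\
&\qquad\le C(\varphi)\bigl(\eps^{1/2}|\zeta|^{-1/2+1/4p}+\eps^p\bigr).
\end{split}
\end{gather}
The hypotheses, the corrector $K_N(\zeta;\eps)$, and the dependence on $\varphi$ are those of \cite{SuN};
the approximation of the flux is included. Precise statements are given in Theorems \ref{th1} and
\ref{th2}. The corresponding estimates of \cite{SuN} for other values of $\zeta$ follow from the same
argument.

\subsection{Method}
It suffices to treat $\zeta=-\mu\le-1$. The difference of the resolvents is then selfadjoint, so its norm
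is determined by its quadratic form. Let $\u_\eps$ and $\u_0$ solve the original and the effective problems
with right-hand side $\FF$, let $\fa_\eps$ and $\fa_0$ be the energies of these problems, and let $\vv_\eps$
be the first-order approximation. Expanding a square gives
\begin{equation}\label{0.4}
(\FF,\u_\eps-\u_0)=\fa_\eps[\u_\eps-\vv_\eps]-\bigl(\fa_\eps[\vv_\eps]-\fa_0[\u_0]\bigr)
+2\operatorname{Re}(\FF,\vv_\eps-\u_0).
\end{equation}
For fixed $\mu$, each term on the right is $O(\eps)$. For the last term this is immediate. The middle term
involves explicit functions only. We evaluate it by observing that the standard upper bound for an
oscillating factor times a Steklov average is almost an equality (Lemma \ref{lemA}). The first term is the
\emph{square} of the error in \eqref{0.3}, so a plain $O(\eps^{1/2})$ bound for the residual is enough, with no
localization of the test function. This bound comes from a short Fourier computation (Lemma \ref{lemB}),
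which replaces the flux correctors and is the same for every $p$.

Several ingredients are borrowed. The Steklov smoothing and the upper bound in Lemma \ref{lemA} come from
\cite{ZhPas}, and Lemma \ref{lemC} is well known (see \cite{ShZh,SuN}). Cutting off near the boundary and
working directly in $\O$ are as in \cite{ShZh}. Identity \eqref{0.4} is a form of the classical rule that the
energy of the error equals the error in the energy \cite{SF}; comparison of energies is also a basic tool in
stochastic homogenization \cite{AKM}. Comparing the directions of nearby frequencies, as in Lemma
\ref{lemB}, is familiar from compensated compactness \cite{Mu} and from the spectral method \cite{BSu}.
The passage from negative to complex $\zeta$ is a variant of the resolvent identities in \cite{MSu,SuN}.
Our contribution is to derive the theorem from \eqref{0.4}, the two-sided Lemma \ref{lemA}, and
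Lemma \ref{lemB}. Unlike the methods of \cite{ShZh,Se1}, this derivation needs selfadjointness.

Apart from textbook facts, we quote only two classical results about operators with \emph{constant}
coefficients: the coercivity inequality \eqref{2.1} and the regularity estimate \eqref{2.2}.
Both are also taken as known in \cite{SuN}. No result of homogenization theory is assumed.

\subsection{Plan of the paper}
Sections \ref{sec1} and \ref{sec2} describe the coefficients and the operators. Section \ref{sec3} contains
three lemmas. The theorems are stated in Section \ref{sec4} and proved in Section \ref{sec5}.
Section \ref{sec6} deals with the remaining values of $\zeta$.

\subsection{Notation}
We write $\D=-i\nabla$ and $\R_+=[0,\infty)$. The symbols $\langle\cdot,\cdot\rangle$ and $|\cdot|$ refer to
the Euclidean structure of $\C^n$; for a matrix, $|\cdot|$ is the operator norm. The inner product and the
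norm in $L_2(U)$ are abbreviated to $(\cdot,\cdot)_U$ and $\|\cdot\|_U$. For a sesquilinear form $a$ we put
$a[\u]=a[\u,\u]$. The letter $C$ stands for constants depending only on the \emph{problem data}
\[
d,\quad p,\quad m,\quad \alpha_0,\quad \alpha_1,\quad \|g\|_{L_\infty},\quad \|g^{-1}\|_{L_\infty},\quad
k_1,\quad k_2,\quad \Gamma,\quad \O,
\]
which are introduced below, and $O(\tau)$ is a quantity of modulus at most $C\tau$.

\section{The periodic coefficients}\label{sec1}

\subsection{Lattices}
Fix a lattice $\Gamma\subset\R^d$ with basis $\mathbf n_1,\dots,\mathbf n_d$ and cell
$\Omega=\{\sum t_j\mathbf n_j:|t_j|<1/2\}$. With $r_1=\frac12\operatorname{diam}\Omega$, we have $|\z|<r_1$ for
$\z\in\Omega$. The dual lattice $\wt\Gamma$ consists of those $\s$ for which $e^{i\langle\s,\x\rangle}$ is
$\Gamma$-periodic. For a periodic function $f$ we set
\[
f^\eps(\x)=f(\x/\eps),\qquad \overline f=|\Omega|^{-1}\int_\Omega f\,d\x,\qquad
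f_\s=|\Omega|^{-1}\int_\Omega f(\x)e^{-i\langle\s,\x\rangle}d\x\quad(\s\in\wt\Gamma).
\]
The space of periodic functions of class $H^p_{\rm loc}$ is denoted by $\wt H^p(\Omega)$.

\subsection{The class of operators}
Throughout, $g$ is a periodic Hermitian $(m\times m)$-matrix-valued function with $g>0$ and
$g,g^{-1}\in L_\infty$. The $b_\alpha$ in \eqref{0.1} are constant $(m\times n)$-matrices, $m\ge n$, $p\ge1$.
The symbol $b(\bxi)=\sum_{|\alpha|=p}b_\alpha\bxi^\alpha$ is subject to
\begin{equation}\label{1.1}
\alpha_0|\bxi|^{2p}\1_n\le b(\bxi)^*b(\bxi)\le\alpha_1|\bxi|^{2p}\1_n,\qquad\bxi\in\R^d,
\end{equation}
with $\alpha_0>0$. We take $\alpha_1$ so large that $|b_\alpha|^2\le\alpha_1$ as well.

\subsection{The effective matrix}
By \eqref{1.1} and Fourier series, $\|b(\D)\bphi\|_\Omega$ is an equivalent norm on the functions
$\bphi\in\wt H^p(\Omega;\C^n)$ with zero mean. By the Lax--Milgram lemma, there is a unique
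$(n\times m)$-matrix-valued function $\Lambda\in\wt H^p(\Omega)$ with zero mean such that
$E:=\1_m+b(\D)\Lambda$ satisfies
\begin{equation}\label{1.2}
(gE\cc,b(\D)\bphi)_\Omega=0,\qquad\cc\in\C^m,\quad\bphi\in\wt H^p(\Omega;\C^n);
\end{equation}
moreover, $\|\Lambda\|_{H^p(\Omega)}\le C$. Put $\wt g=gE$. The \emph{effective matrix} $g^0$ is the mean value
of $\wt g$. Taking for $\bphi$ the columns of $\Lambda$, and then the exponentials, we find
\begin{gather}
\label{1.3}
g^0=\overline{E^*gE},\\
\label{1.4}
f_{\mathbf 0}=0,\qquad b(\s)^*f_\s=0\quad(\s\in\wt\Gamma)\qquad\text{for }f=\wt g-g^0.
\end{gather}
The mean of $E$ is $\1_m$, so \eqref{1.3} gives $|\cc|^2\le\|g^{-1}\|_{L_\infty}\langle g^0\cc,\cc\rangle$.
By the Cauchy--Schwarz inequality and \eqref{1.3}, the mean $\langle g^0\cc,\cc\rangle$ of
$\langle gE\cc,\cc\rangle$ is at most
$\langle g^0\cc,\cc\rangle^{1/2}\langle\overline g\cc,\cc\rangle^{1/2}$. Thus
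\begin{equation}\label{1.5}
\|g^{-1}\|_{L_\infty}^{-1}\1_m\le g^0\le\|g\|_{L_\infty}\1_m.
\end{equation}

\subsection{The Steklov smoothing operator}
This operator acts in $L_2(\R^d;\C^m)$ by
\[
(S_\eps\h)(\x)=|\Omega|^{-1}\int_\Omega\h(\x-\eps\z)\,d\z .
\]
It is the Fourier multiplier with symbol $\sigma(\eps\bxi)$, where
$\sigma(\bxi)=|\Omega|^{-1}\int_\Omega e^{-i\langle\bxi,\z\rangle}d\z$. Since $|\sigma(\bxi)-1|\le r_1|\bxi|$,
\begin{equation}\label{1.6}
\|S_\eps\h-\h\|_{\R^d}\le r_1\eps\|\D\h\|_{\R^d}.
\end{equation}
Parseval's identity for the function $e^{-i\langle\bxi,\z\rangle}$ on $\Omega$ reads
\begin{equation}\label{1.7}
\sum_{\s\in\wt\Gamma}|\sigma(\bxi-\s)|^2=1,\qquad\bxi\in\R^d.
\end{equation}

\section{The Neumann problem in a bounded domain}\label{sec2}

\subsection{Coercivity}
Let $\O\subset\R^d$ be a bounded domain of class $C^{2p}$. As in \cite{SuN}, the following is assumed from now on.

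\begin{condition}\label{cond}
$\operatorname{rank}b(\bxi)=n$ for all $\bxi\in\C^d\setminus\{0\}$.
\end{condition}

By Ne\v cas's theorem \cite[Section 3.7, Theorem 7.8]{Ne}, there are then constants $k_1,k_2>0$ such that
\begin{equation}\label{2.1}
\|\eeta\|^2_{H^p(\O)}\le k_1\|b(\D)\eeta\|_\O^2+k_2\|\eeta\|_\O^2,\qquad\eeta\in H^p(\O;\C^n).
\end{equation}

\subsection{The operators $A_{N,\eps}$ and $A_N^0$}
By \eqref{1.5} and \eqref{2.1}, the nonnegative forms
\[
a_{N,\eps}[\u,\eeta]=(g^\eps b(\D)\u,b(\D)\eeta)_\O,\qquad a_N^0[\u,\eeta]=(g^0b(\D)\u,b(\D)\eeta)_\O,
\]
defined on $H^p(\O;\C^n)$, are closed in $L_2(\O;\C^n)$. The associated selfadjoint operators are $A_{N,\eps}$
and $A_N^0$. The second has constant coefficients, and elliptic regularity
(\cite[Theorems 2.2 and 2.3]{So}; cf.\ \cite[Section 2.3]{SuN}) gives
\begin{equation}\label{2.2}
\|(A_N^0+I)^{-1}\|_{L_2(\O)\to H^{2p}(\O)}\le C.
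\end{equation}
We also fix a linear extension operator $P_\O$ that is bounded from $H^j(\O)$ to $H^j(\R^d)$ for
$j=0,\dots,2p$ (see \cite[Chapter VI]{St}); its norms are regarded as data of the domain.

\subsection{A priori estimates}
For $\mu\ge1$, introduce the \emph{energies}
\[
\fa_\eps=a_{N,\eps}+\mu(\cdot,\cdot)_\O,\qquad\fa_0=a_N^0+\mu(\cdot,\cdot)_\O.
\]
By \eqref{1.5} and \eqref{2.1},
\begin{equation}\label{2.3}
\|\eeta\|^2_{H^p(\O)}+\mu\|\eeta\|_\O^2\le C\min\{\fa_\eps[\eeta],\fa_0[\eeta]\},\qquad\eeta\in H^p(\O;\C^n).
\end{equation}
The functions $\u_\eps=(A_{N,\eps}+\mu I)^{-1}\FF$ and $\u_0=(A_N^0+\mu I)^{-1}\FF$ are characterized by
\begin{equation}\label{2.4}
\fa_\eps[\u_\eps,\eeta]=(\FF,\eeta)_\O=\fa_0[\u_0,\eeta],\qquad\eeta\in H^p(\O;\C^n).
\end{equation}
Both resolvents have norm at most $\mu^{-1}$, whence
\begin{equation}\label{2.5}
\fa_\eps[\u_\eps]=(\FF,\u_\eps)_\O\le\mu^{-1}\|\FF\|_\O^2,\qquad
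\fa_0[\u_0]=(\FF,\u_0)_\O\le\mu^{-1}\|\FF\|_\O^2 .
\end{equation}
In particular, the $H^p(\O)$-norms of $\u_\eps$ and $\u_0$ are at most $C\mu^{-1/2}\|\FF\|_\O$. Since
$\|(A_N^0+I)\u_0\|_\O\le\|\FF\|_\O$, estimate \eqref{2.2} gives $\|\u_0\|_{H^{2p}(\O)}\le C\|\FF\|_\O$.
Interpolation in $\R^d$ now yields
\begin{equation}\label{2.6}
\|P_\O\u_0\|_{H^{p+j}(\R^d)}\le C\mu^{-1/2+j/2p}\|\FF\|_\O,\qquad j=0,\dots,p.
\end{equation}

\section{Auxiliary statements}\label{sec3}

\subsection{A two-sided estimate for the Steklov average}
For an open set $U\subset\R^d$ put
\[
U^+=\{\y:\dist(\y,U)<r_1\eps\},\qquad U^-=\{\y:\dist(\y,\R^d\setminus U)\ge r_1\eps\};
\]
for $U=\R^d$ both sets are $\R^d$.

\begin{lemma}\label{lemA}
Let $f\in L_2(\Omega)$ be a periodic matrix-valued function with $m$ columns, and let $Q=\overline{f^*f}$.
For $\h\in L_2(\R^d;\C^m)$ and $\eps>0$,
\begin{equation}\label{3.1}
\|f^\eps S_\eps\h\|_U^2\le\int_{U^+}\langle Q\h,\h\rangle\,d\y\le|\Omega|^{-1}\|f\|_\Omega^2\|\h\|_{U^+}^2 .
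\end{equation}
If $\h\in H^1(\R^d;\C^m)$, then also
\begin{equation}\label{3.2}
\|f^\eps S_\eps\h\|_U^2\ge\int_{U^-}\langle Q\h,\h\rangle\,d\y-C\eps^2\|f\|_\Omega^2\|\D\h\|_{\R^d}^2 .
\end{equation}
\end{lemma}

\begin{proof}
The function $(f^\eps S_\eps\h)(\x)$ is the mean over $\z\in\Omega$ of $Y(\x,\z)=f^\eps(\x)\h(\x-\eps\z)$.
Substitute $\x=\y+\eps\z$:
\[
J:=|\Omega|^{-1}\int_U\int_\Omega|Y|^2d\z\,d\x
=\int_{\R^d}|\Omega|^{-1}\int_\Omega\chi_U(\y+\eps\z)\,|f(\y/\eps+\z)\h(\y)|^2d\z\,d\y,
\]
where $\chi_U$ is the indicator of $U$. We have $\chi_{U^-}(\y)\le\chi_U(\y+\eps\z)\le\chi_{U^+}(\y)$, and by
periodicity the mean of $|f(\y/\eps+\z)\h(\y)|^2$ over $\z$ equals $\langle Q\h(\y),\h(\y)\rangle$. Hence
\begin{equation}\label{3.3}
\int_{U^-}\langle Q\h,\h\rangle\,d\y\le J\le\int_{U^+}\langle Q\h,\h\rangle\,d\y .
\end{equation}
The difference $J-\|f^\eps S_\eps\h\|_U^2$ is the integral over $U$ of the variance of $Y(\x,\cdot)$. It is
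nonnegative, which proves \eqref{3.1}. By the Poincar\'e inequality in $\Omega$, it is at most
\[
C\int_{\R^d}\int_\Omega|\nabla_\z Y|^2d\z\,d\x
=C\eps^2\sum_{j=1}^d\int_{\R^d}\int_\Omega|f^\eps(\x)(D_j\h)(\x-\eps\z)|^2d\z\,d\x .
\]
Applying \eqref{3.3} to $D_j\h$ with $U=\R^d$, we obtain \eqref{3.2}.
\end{proof}

\subsection{Almost orthogonality to the range of $b(\D)$}

\begin{lemma}\label{lemB}
Let $f\in L_2(\Omega)$ be a periodic $(m\times m)$-matrix-valued function with $f_{\mathbf 0}=0$ and
$b(\s)^*f_\s=0$ for all $\s\in\wt\Gamma$. For $\h\in H^1(\R^d;\C^m)$, $\eeta\in H^p(\R^d;\C^n)$, and $\eps>0$,
\begin{equation}\label{3.4}
|(f^\eps S_\eps\h,b(\D)\eeta)_{\R^d}|\le C\eps\|f\|_\Omega\|\D\h\|_{\R^d}\|\eeta\|_{H^p(\R^d)}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{3.1}, we may replace $f$ by the partial sums of its Fourier series. The Fourier transform of
$\bpsi=f^\eps S_\eps\h$ is then the finite sum
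\[
\wh{\bpsi}(\bxi)=\sum_{\s\ne0}\sigma(\eps\bxi-\s)f_\s\wh\h(\bxi-\s/\eps).
\]
The symbol $b$ is Lipschitz on the unit sphere, and
$\bigl|\bxi/|\bxi|-\s/|\s|\bigr|\le2|\eps\bxi-\s|/|\s|\le C|\eps\bxi-\s|$ for $\bxi\ne0$ and $0\ne\s\in\wt\Gamma$.
Since $b(\s)^*f_\s=0$, it follows that
\[
|\bxi|^{-p}|b(\bxi)^*f_\s|=\bigl|\bigl(b(\bxi/|\bxi|)-b(\s/|\s|)\bigr)^*f_\s\bigr|\le C\eps|\bxi-\s/\eps|\,|f_\s| .
\]
The Cauchy--Schwarz inequality and \eqref{1.7} now give
\[
|\bxi|^{-2p}|b(\bxi)^*\wh{\bpsi}(\bxi)|^2\le C\eps^2\sum_{\s\ne0}|f_\s|^2\,|\bxi-\s/\eps|^2\,|\wh\h(\bxi-\s/\eps)|^2 .
\]
The integral of the right-hand side over $\bxi$ is at most $C\eps^2\|f\|_\Omega^2\|\D\h\|_{\R^d}^2$.
Since $(\bpsi,b(\D)\eeta)_{\R^d}=(|\bxi|^{-p}b(\bxi)^*\wh{\bpsi},|\bxi|^p\wh{\eeta})_{\R^d}$, this proves \eqref{3.4}.
\end{proof}

\subsection{An estimate near the boundary}
Let $(\partial\O)_\delta=\{\x\in\R^d:\dist(\x,\partial\O)<\delta\}$.

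\begin{lemma}\label{lemC}
For $\h\in H^1(\R^d;\C^m)$ and $\delta>0$ we have
$\|\h\|^2_{(\partial\O)_\delta}\le C\delta\|\h\|_{\R^d}\|\D\h\|_{\R^d}$.
\end{lemma}

\begin{proof}
The boundary is covered by finitely many graphs $x_d=\gamma(\x')$ of Lipschitz functions on $\R^{d-1}$, each
in its own orthogonal coordinates. So $(\partial\O)_\delta$ is covered by the sets $|x_d-\gamma(\x')|<C\delta$.
For $\h\in C_0^\infty$, integrate the inequality $|\h(\x)|^2\le2\int_\R|\h|\,|D_d\h|(\x',t)\,dt$ over each of
these sets. The general case follows by density.
\end{proof}

\section{The results for the Neumann problem}\label{sec4}

For $\zeta=|\zeta|e^{i\varphi}$, $0<\varphi<2\pi$, let $c(\varphi)=1$ if $\pi/2\le\varphi\le3\pi/2$, and
$c(\varphi)=|\sin\varphi|^{-1}$ otherwise. Given $\FF\in L_2(\O;\C^n)$, put
\[
\u_\eps=(A_{N,\eps}-\zeta I)^{-1}\FF,\qquad\u_0=(A_N^0-\zeta I)^{-1}\FF,\qquad\p_\eps=g^\eps b(\D)\u_\eps .
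\]
With $R_\O$ the restriction to $\O$, the \emph{corrector} and the first-order approximation are
\[
K_N(\zeta;\eps)=R_\O\Lambda^\eps S_\eps b(\D)P_\O(A_N^0-\zeta I)^{-1},\qquad
\vv_\eps=\u_0+\eps^pK_N(\zeta;\eps)\FF .
\]

\begin{theorem}\label{th1}
Let $g$ and $b(\D)$ be as in Section {\rm\ref{sec1}}, let Condition {\rm\ref{cond}} hold, and let $\O$ be a bounded
domain of class $C^{2p}$. For $\zeta\in\C\setminus\R_+$, $|\zeta|\ge1$, and $0<\eps\le1$,
\begin{equation}\label{4.1}
\|(A_{N,\eps}-\zeta I)^{-1}-(A_N^0-\zeta I)^{-1}\|_{L_2(\O)\to L_2(\O)}\le Cc(\varphi)^2\eps|\zeta|^{-1+1/2p}.
\end{equation}
The constant $C$ depends only on the problem data.
\end{theorem}

\begin{theorem}\label{th2}
Under the hypotheses of Theorem {\rm\ref{th1}},
\begin{equation}\label{4.2}
\begin{split}
&\|(A_{N,\eps}-\zeta I)^{-1}-(A_N^0-\zeta I)^{-1}-\eps^pK_N(\zeta;\eps)\|_{L_2(\O)\to H^p(\O)}\\
&\qquad\le C\bigl(c(\varphi)\eps^{1/2}|\zeta|^{-1/2+1/4p}+c(\varphi)^2\eps|\zeta|^{-1/2+1/2p}+c(\varphi)\eps^p\bigr),
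\end{split}
\end{equation}
and the flux satisfies
\begin{equation}\label{4.3}
\|\p_\eps-\wt g^\eps S_\eps b(\D)P_\O\u_0\|_\O
\le C\bigl(c(\varphi)\eps^{1/2}|\zeta|^{-1/2+1/4p}+c(\varphi)^2\eps|\zeta|^{-1/2+1/2p}\bigr)\|\FF\|_\O .
\end{equation}
The constants depend only on the problem data.
\end{theorem}

\begin{remark}\mbox{}

1) In \cite{SuN}, $\eps$ is restricted to an interval $(0,\eps_1]$ with $\eps_1<1$, and the right-hand side of
\eqref{4.3} contains the additional term $c(\varphi)\eps^p$. Otherwise the statements are the same.

2) The smoothness of $\partial\O$ is used only through \eqref{2.2}. The proof applies to any bounded Lipschitz
domain for which that estimate holds.
\end{remark}

\section{Proof of Theorems \ref{th1} and \ref{th2}}\label{sec5}

\subsection{The case of negative $\zeta$}

\begin{proposition}\label{prop1}
Let $\zeta=-\mu$, $\mu\ge1$, $0<\eps\le1$, and $\tau=\eps\mu^{1/2p}$. Then
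\begin{align}
\label{5.1}
\|\u_\eps-\u_0\|_\O&\le C\tau\mu^{-1}\|\FF\|_\O,\\
\label{5.2}
\|\u_\eps-\vv_\eps\|_{H^p(\O)}&\le C(\tau^{1/2}+\tau^p)\mu^{-1/2}\|\FF\|_\O,\\
\label{5.3}
\|\p_\eps-\wt g^\eps S_\eps b(\D)P_\O\u_0\|_\O&\le C\tau^{1/2}\mu^{-1/2}\|\FF\|_\O .
\end{align}
\end{proposition}

\begin{proof}
Normalize $\FF$ by $\|\FF\|_\O^2=\mu$, and put
\[
\h=b(\D)P_\O\u_0,\qquad\kk=\eps^p\Lambda^\eps S_\eps\h,
\]
so that $\vv_\eps=\u_0+\kk$ in $\O$. By \eqref{2.5} and \eqref{2.6},
\begin{equation}\label{5.4}
\fa_\eps[\u_\eps]\le1,\qquad\fa_0[\u_0]\le1,\qquad\eps^j\|\h\|_{H^j(\R^d)}\le C\tau^j\quad(0\le j\le p).
\end{equation}

\emph{Step 1. The corrector.} For $|\alpha|\le p$, the Leibniz rule gives
\begin{equation}\label{5.5}
\D^\alpha\kk=\eps^{p-|\alpha|}\sum_{\beta\le\alpha}\binom\alpha\beta\eps^{|\beta|}
(\D^{\alpha-\beta}\Lambda)^\eps S_\eps\D^\beta\h .
\end{equation}
(This is clear for smooth $\h$ and extends to $\h\in H^p$ by \eqref{3.1}.) By \eqref{3.1} and \eqref{5.4}, the term
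with index $\beta$ under the summation sign has $L_2$-norm at most $C\tau^{|\beta|}$. Therefore
\begin{equation}\label{5.6}
\mu^{1/2}\|\kk\|_\O\le C\tau^p,\qquad\|\kk\|_{H^p(\O)}\le C(1+\tau^p).
\end{equation}

If $\tau\ge1$, there is nothing more to prove: \eqref{5.1}--\eqref{5.3} follow by estimating each term on the left
separately. Indeed, $\u_\eps$ and $\u_0$ have $L_2$-norms at most $\mu^{-1}\|\FF\|_\O$ and $H^p$-norms at most $C$,
the function $\kk$ obeys \eqref{5.6}, and $\|\wt g^\eps S_\eps\h\|_\O\le C$ by \eqref{3.1}.

From now on, $\tau\le1$. In $b(\D)\kk$, the terms of \eqref{5.5} with $\beta=0$ add up to
$(b(\D)\Lambda)^\eps S_\eps\h$, and the others have norm $O(\tau)$. Also, $b(\D)\u_0=\h$ in $\O$, and
$\|S_\eps\h-\h\|_{\R^d}\le C\tau$ by \eqref{1.6}. Hence
\begin{equation}\label{5.7}
\|b(\D)\vv_\eps-E^\eps S_\eps\h\|_\O\le C\tau .
\end{equation}
Let $\delta=r_1\eps$ and $\Sigma=(\partial\O)_{2\delta}$. Lemma \ref{lemC} and \eqref{5.4} give
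\begin{equation}\label{5.8}
\|\h\|_\Sigma^2\le C\tau .
\end{equation}

\emph{Step 2. The energy of the approximation.} Apply Lemma \ref{lemA} with $U=\O$ and $f=g^{1/2}E$.
By \eqref{1.3}, $Q=g^0$. Since $\O^-\subset\O\subset\O^+$ and $\O^+\setminus\O^-\subset\Sigma$, we get
\[
\Bigl|\|(g^\eps)^{1/2}E^\eps S_\eps\h\|_\O^2-a_N^0[\u_0]\Bigr|
\le C\|\h\|_\Sigma^2+C\eps^2\|\D\h\|_{\R^d}^2\le C\tau .
\]
As $a_N^0[\u_0]\le1$, this and \eqref{5.7} give $a_{N,\eps}[\vv_\eps]=a_N^0[\u_0]+O(\tau)$. Likewise,
$\mu\|\u_0\|_\O^2\le1$ and \eqref{5.6} give $\mu\|\vv_\eps\|_\O^2=\mu\|\u_0\|_\O^2+O(\tau)$. Thus
\begin{equation}\label{5.9}
\fa_\eps[\vv_\eps]=\fa_0[\u_0]+O(\tau).
\end{equation}

\emph{Step 3. The energy of the error.} Now let $f=\wt g-g^0$, and let $\eeta\in H^p(\O;\C^n)$. By \eqref{2.4},
\[
\fa_\eps[\vv_\eps-\u_\eps,\eeta]=\fa_\eps[\vv_\eps,\eeta]-\fa_0[\u_0,\eeta]
=(g^\eps b(\D)\vv_\eps-g^0\h,b(\D)\eeta)_\O+\mu(\kk,\eeta)_\O .
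\]
Here
\[
g^\eps b(\D)\vv_\eps-g^0\h=f^\eps S_\eps\h+g^\eps\bigl(b(\D)\vv_\eps-E^\eps S_\eps\h\bigr)+g^0(S_\eps\h-\h).
\]
So, by \eqref{5.7}, \eqref{1.6}, \eqref{5.6}, and \eqref{2.3},
\begin{equation}\label{5.10}
|\fa_\eps[\vv_\eps-\u_\eps,\eeta]|\le|(f^\eps S_\eps\h,b(\D)\eeta)_\O|+C\tau\,\fa_\eps[\eeta]^{1/2}.
\end{equation}
Put $\rho(\x)=\dist(\x,\R^d\setminus\O)$ and $\theta=\min\{1,\max\{0,\rho/\delta-1\}\}$. This Lipschitz function
vanishes where $\rho\le\delta$ and equals $1$ on $\O^+\setminus\Sigma$, and $|\nabla\theta|\le\delta^{-1}\chi_\Sigma$
almost everywhere. In particular, $S_\eps(\theta\h)$ vanishes outside $\O$, and therefore
\[
(f^\eps S_\eps\h,b(\D)\eeta)_\O=\bigl(f^\eps S_\eps(\theta\h),b(\D)P_\O\eeta\bigr)_{\R^d}
+\bigl(f^\eps S_\eps((1-\theta)\h),b(\D)\eeta\bigr)_\O .
\]
Lemma \ref{lemB} applies to the first term, in view of \eqref{1.4}, and \eqref{3.1} applies to the second. Hence
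\begin{align*}
|(f^\eps S_\eps\h,b(\D)\eeta)_\O|
&\le C\bigl(\eps\|\D(\theta\h)\|_{\R^d}+\|(1-\theta)\h\|_{\O^+}\bigr)\|\eeta\|_{H^p(\O)}\\
&\le C\bigl(\eps\|\D\h\|_{\R^d}+\|\h\|_\Sigma\bigr)\|\eeta\|_{H^p(\O)}\le C\tau^{1/2}\fa_\eps[\eeta]^{1/2},
\end{align*}
where the last inequality uses \eqref{5.4}, \eqref{5.8}, and \eqref{2.3}. Taking $\eeta=\vv_\eps-\u_\eps$ in
\eqref{5.10}, we conclude that
\begin{equation}\label{5.11}
\fa_\eps[\u_\eps-\vv_\eps]\le C\tau .
\end{equation}
With \eqref{2.3} this proves \eqref{5.2}, and with \eqref{5.7} it proves \eqref{5.3}.

\emph{Step 4. The $L_2$-estimate.} By \eqref{2.4},
\[
\fa_\eps[\u_\eps-\vv_\eps]=(\FF,\u_\eps)_\O-2\operatorname{Re}(\FF,\u_0+\kk)_\O+\fa_\eps[\vv_\eps],
\qquad(\FF,\u_0)_\O=\fa_0[\u_0].
\]
Rearranging, we arrive at identity \eqref{0.4}:
\[
(\FF,\u_\eps-\u_0)_\O=\fa_\eps[\u_\eps-\vv_\eps]-\bigl(\fa_\eps[\vv_\eps]-\fa_0[\u_0]\bigr)
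+2\operatorname{Re}(\FF,\kk)_\O .
\]
The three terms on the right are $O(\tau)$ by \eqref{5.11}, \eqref{5.9}, and \eqref{5.6}, respectively. Removing the
normalization, we see that $T=(A_{N,\eps}+\mu I)^{-1}-(A_N^0+\mu I)^{-1}$ satisfies
$|(\FF,T\FF)_\O|\le C\tau\mu^{-1}\|\FF\|_\O^2$ for every $\FF$. The operator $T$ is selfadjoint, so
$\|T\|\le C\tau\mu^{-1}$. This is \eqref{5.1}.
\end{proof}

\subsection{Passage to complex $\zeta$}

\begin{proposition}\label{prop2}
Let $\zeta\in\C\setminus\R_+$, $\mu\ge1$, $0<\eps\le1$, and
\[
\tau=\eps\mu^{1/2p},\qquad\varkappa=\sup_{x\ge0}\frac{x+\mu}{|x-\zeta|}.
\]
Then
\begin{align}
\label{5.12}
\|\u_\eps-\u_0\|_\O&\le C\varkappa^2\tau\mu^{-1}\|\FF\|_\O,\\
\label{5.13}
\|\u_\eps-\vv_\eps\|_{H^p(\O)}&\le C\bigl(\varkappa(\tau^{1/2}+\tau^p)+|1+\zeta/\mu|\varkappa^2\tau\bigr)\mu^{-1/2}\|\FF\|_\O,
\end{align}
and $\|\p_\eps-\wt g^\eps S_\eps b(\D)P_\O\u_0\|_\O$ admits the bound \eqref{5.13} with $\tau^p$ omitted.
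\end{proposition}

\begin{proof}
Put $\GG=(A_N^0+\mu I)\u_0=\FF+(\zeta+\mu)\u_0$ and $\y_\eps=(A_{N,\eps}+\mu I)^{-1}\GG$. By the spectral theorem,
$\|\GG\|_\O\le\varkappa\|\FF\|_\O$. The problem with spectral parameter $-\mu$ and right-hand side $\GG$ has the exact
solution $\y_\eps$, the same effective solution $\u_0$, and hence the same approximation $\vv_\eps$. So
\eqref{5.1}--\eqref{5.3} hold with $\y_\eps$ in place of $\u_\eps$ and $\varkappa\|\FF\|_\O$ in place of $\|\FF\|_\O$.
Subtracting the equations for $\u_\eps$ and $\y_\eps$, we obtain
\begin{equation}\label{5.14}
\u_\eps-\y_\eps=(\zeta+\mu)(A_{N,\eps}+\mu I)^{-1}(\u_\eps-\u_0),
\end{equation}
or, equivalently,
\[
\u_\eps-\u_0=(A_{N,\eps}+\mu I)(A_{N,\eps}-\zeta I)^{-1}(\y_\eps-\u_0).
\]
Thus $\|\u_\eps-\u_0\|_\O\le\varkappa\|\y_\eps-\u_0\|_\O$, which proves \eqref{5.12}. By \eqref{5.14}, \eqref{2.3},
\eqref{2.5}, and \eqref{5.12},
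\[
\|\u_\eps-\y_\eps\|_{H^p(\O)}\le C|\zeta+\mu|\mu^{-1/2}\|\u_\eps-\u_0\|_\O
\le C|1+\zeta/\mu|\varkappa^2\tau\mu^{-1/2}\|\FF\|_\O .
\]
Adding this to the estimates \eqref{5.2} and \eqref{5.3} for $\y_\eps$ gives the other two assertions.
\end{proof}

\subsection{Completion of the proof}
For $x\ge0$ we have
\[
|x-\zeta|^2=(x+|\zeta|)^2\sin^2(\varphi/2)+(x-|\zeta|)^2\cos^2(\varphi/2),
\]
so that
\begin{equation}\label{5.15}
\frac{x+|\zeta|}{|x-\zeta|}\le\frac1{\sin(\varphi/2)}\le2c(\varphi).
\end{equation}
Let $|\zeta|\ge1$, and apply Proposition \ref{prop2} with $\mu=|\zeta|$. Then $\varkappa\le2c(\varphi)$,
$|1+\zeta/\mu|\le2$, and $\tau=\eps|\zeta|^{1/2p}$; in particular, $\tau^p\mu^{-1/2}=\eps^p$.
The three assertions of the proposition become \eqref{4.1}, \eqref{4.2}, and \eqref{4.3}.
Theorems \ref{th1} and \ref{th2} are proved. \qed

\section{Approximation of the resolvent for other values of $\zeta$}\label{sec6}

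The choice $\mu=1$, $\tau=\eps$ in Proposition \ref{prop2} recovers \cite[Theorem 7.2]{SuN} and the estimates
(0.12), (0.13) of that paper. We do not revisit the supplements in \cite{SuN} on removal of the smoothing operator
and on special effective matrices.

\subsection{The case $|\zeta|\le1$}
Here \eqref{5.15} gives $\varkappa\le2c(\varphi)|\zeta|^{-1}$, and we obtain the following.

\begin{corollary}
For $\zeta\in\C\setminus\R_+$, $|\zeta|\le1$, and $0<\eps\le1$,
\begin{gather*}
\|\u_\eps-\u_0\|_\O\le Cc(\varphi)^2\eps|\zeta|^{-2}\|\FF\|_\O,\\
\|\u_\eps-\vv_\eps\|_{H^p(\O)}+\|\p_\eps-\wt g^\eps S_\eps b(\D)P_\O\u_0\|_\O
\le C\bigl(c(\varphi)\eps^{1/2}|\zeta|^{-1}+c(\varphi)^2\eps|\zeta|^{-2}\bigr)\|\FF\|_\O .
\end{gather*}
\end{corollary}

\subsection{The case $\zeta\notin[c_\flat,\infty)$}
By \eqref{2.1}, both operators have discrete spectrum. They have the same kernel
$Z=\{\u\in H^p(\O;\C^n):b(\D)\u=0\}$. Let $\mathcal P$ be the orthogonal projection of $L_2(\O;\C^n)$ onto $Z^\perp$,
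and let $c_\flat>0$ be a lower bound for the nonzero eigenvalues of $A_{N,\eps}$ and $A_N^0$.

\begin{corollary}
Let $\zeta\in\C\setminus[c_\flat,\infty)$, $\zeta\ne0$, and $0<\eps\le1$. Put
$\varkappa_\flat=\sup_{x\ge c_\flat}(x+1)|x-\zeta|^{-1}$ and $\wh\u_0=P_\O(A_N^0-\zeta I)^{-1}\mathcal P\FF$. Then
$\|\u_\eps-\u_0\|_\O\le C\varkappa_\flat^2\eps\|\FF\|_\O$ and
\begin{multline*}
\|\u_\eps-\u_0-\eps^p\Lambda^\eps S_\eps b(\D)\wh\u_0\|_{H^p(\O)}+\|\p_\eps-\wt g^\eps S_\eps b(\D)\wh\u_0\|_\O\\
\le C\bigl(\varkappa_\flat\eps^{1/2}+|\zeta+1|\varkappa_\flat^2\eps\bigr)\|\FF\|_\O .
\end{multline*}
\end{corollary}

\begin{proof}
On $Z$ both resolvents act as $-\zeta^{-1}I$, and $b(\D)$ vanishes. So none of the left-hand sides changes when
$\FF$ is replaced by $\mathcal P\FF$, and we may assume $\FF\in Z^\perp$. Then the functions $\u_\eps$, $\u_0$, $\GG$,
$\y_\eps$ in the proof of Proposition \ref{prop2} all lie in $Z^\perp$. On this subspace the spectra of both operators
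are contained in $[c_\flat,\infty)$, so that proof applies with $\mu=1$ and $\varkappa_\flat$ in place of $\varkappa$.
\end{proof}

To compare with \cite{SuN}, write $\zeta-c_\flat=|\zeta-c_\flat|e^{i\vartheta}$. For $x\ge c_\flat$ we have
$c(\vartheta)|x-\zeta|\ge\max\{x-c_\flat,|\zeta-c_\flat|\}$, whence
\[
\varkappa_\flat\le(c_\flat+2)\,c(\vartheta)\max\{1,|\zeta-c_\flat|^{-1}\}.
\]
By the minimax principle, $c_\flat$ is bounded above in terms of the problem data and $\dim Z$.

\end{document}
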